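# Gelfand-type duality for commutative AW\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Pavlov's duality from commutative von Neumann algebras to all commutative AW\*-algebras, by proving the equivalence of five categories: (1) the opposite of the category of commutative AW\*-algebras; (2) strategically compact liftable enhanced measurable spaces with a complete Boolean algebra, and their normal morphisms; (3) Boolean locales; (4) Stonean locales; (5) Stonean spaces. Normality of morphisms is automatic on a class far larger than the von Neumann algebras. It is automatic everywhere if and only if the choosing player never has a winning strategy in a classical cut and choose game. If a measurable cardinal exists, no full subcategory of enhanced measurable spaces extends the duality to all commutative AW\*-algebras. We also answer Pavlov's question on the invariance of compactness under isomorphisms.

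**Contents**

1. Introduction
2. Point-set measurable spaces
3. Equivalence between measurable spaces and Boolean locales
4. Automatic normality
5. Obstructions from measurable cardinals
6. References

## 1. Introduction

In 1951, Kaplansky [1951.b] introduced AW\*-algebras, which axiomatize the order structure of von Neumann algebras without reference to a predual. The commutative ones are the algebras $C(Z)$ with $Z$ Stonean. Dixmier [1951.a] showed that they need not be von Neumann algebras. The standard example, the *Dixmier algebra*, consists of bounded Borel functions on $\mathbf R$ modulo meager sets.

Pavlov [2020.a, Theorem 1.1] proved that commutative von Neumann algebras are dual to a full subcategory $\mathsf{CSLEMS}$ of the category $\mathsf{EMS}$ of enhanced measurable spaces. These are triples $(X,M,N)$ consisting of a set, a σ-algebra, and a σ-ideal. The objects of $\mathsf{CSLEMS}$ are the compact strictly localizable ones. The definition of $\mathsf{EMS}$ does not mention measures, and the Dixmier algebra visibly comes from an object of it. One can therefore ask whether the duality needs measures at all.

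Later work treats countable suprema. Jamneshan–Tao [2020.b] develop the Loomis–Sikorski representation [1947, 1948] of Boolean σ-algebras. Fritz–Lorenzin [2025] relate these algebras to monotone σ-complete C\*-algebras and obtain a point-set duality for σ-algebras of sets. We know of no extension of Pavlov's point-set category to AW\*-algebras. Both of its defining conditions have to change: strict localizability refers to measures, and no compact space represents the Dixmier algebra (Proposition 2.16).

Our first result removes the measures.

**Theorem 1.1.** There are equivalences between the following categories.

- The category $\mathsf{StoneanEMS}$ of enhanced measurable spaces $(X,M,N)$ that are liftable (Definition 2.6) and strategically compact (Definition 2.9), with $M/N$ complete. Morphisms are the normal morphisms of $\mathsf{EMS}$, meaning that preimages preserve essential suprema.
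- The category $\mathsf{Stonean}$ of Stonean spaces and open continuous maps.
- The category $\mathsf{StoneanLoc}$ of Stonean locales and open maps.
- The category $\mathsf{BLoc}$ of Boolean locales.
- The opposite of the category $\mathsf{CAW}$ of commutative AW\*-algebras and \*-homomorphisms that preserve suprema of projections.

The functors are arranged as follows:

$$\begin{array}{ccccccc}\mathsf{Stonean}&\rightleftarrows&\mathsf{StoneanLoc}&\rightleftarrows&\mathsf{BLoc}&\rightleftarrows&\mathsf{CAW}^{\rm op}\\ &&&&{\scriptstyle\mathrm{Alg}}\uparrow\ \downarrow{\scriptstyle\mathrm{Spec}}\\ &&&&\mathsf{StoneanEMS}\end{array}$$

An enhanced measurable space belongs to $\mathsf{StoneanEMS}$ if and only if it is isomorphic in $\mathsf{EMS}$ to the spectrum of a commutative AW\*-algebra. Restricting to von Neumann algebras gives Pavlov's theorem.

*Proof.* Combine Theorem 3.5 and Corollary 4.9. ∎

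The top row is classical, and the new part is the vertical equivalence. The category $\mathsf{StoneanEMS}$ contains $\mathsf{CSLEMS}$. It also contains every compact Hausdorff space and every complete metric space, equipped with the sets having the Baire property and the meager sets. The vertical equivalence extends further to all Boolean σ-algebras (Theorem 3.3).

In Pavlov's theorem, normality of morphisms is a conclusion. One would like the same to be true in Theorem 1.1. The next two results determine how far this holds.

Call a Boolean algebra *tame* if every nonzero element lies above some $b\ne0$ with the following property: the algebra of elements below $b$ satisfies the countable chain condition or has a dense subset of cardinality at most $\mathfrak c^+$. Here $\mathfrak c=2^{\aleph_0}$. The projections of any commutative von Neumann algebra form a tame algebra, as do those of the Dixmier algebra.

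**Theorem 1.2.** The objects of $\mathsf{StoneanEMS}$ with tame $M/N$ form a full subcategory of $\mathsf{EMS}$. It is dual to the category of commutative AW\*-algebras with a tame algebra of projections. If a measurable cardinal is consistent, then it is consistent that this fails with $\mathfrak c^{++}$ in place of $\mathfrak c^+$.

*Proof.* Combine Theorem 3.5, Theorem 4.8, and Corollary 5.2. ∎

**Theorem 1.3.** The following statements are equivalent.

- (a) $\mathsf{StoneanEMS}$ is a full subcategory of $\mathsf{EMS}$.
- (b) The spectrum functor $\mathsf{CAW}^{\rm op}\to\mathsf{EMS}$ is full.
- (c) For no regular uncountable cardinal $\kappa$ does Choose have a winning strategy in the cut and choose game $G(\kappa)$ of Definition 4.2.

They hold if there is no inner model with a measurable cardinal. If a measurable cardinal exists, then no full subcategory of $\mathsf{EMS}$ containing $\mathsf{CSLEMS}$ is equivalent to $\mathsf{CAW}^{\rm op}$, by any functor.

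*Proof.* Theorem 3.5 shows that (a) and (b) are equivalent. Theorem 4.8 and Proposition 5.1 show that (a) and (c) are equivalent. The remaining claims are Fact 4.3(b) and Theorem 5.3. ∎

Thus Pavlov's duality extends to all commutative AW\*-algebras with no condition on morphisms when $V=L$. The impossibility of such an extension has exactly the consistency strength of a measurable cardinal.

The obstruction comes from *Kuratowski partitions* [1935]. These are partitions of a space into meager sets such that every union of parts has the Baire property. Emeryk–Frankiewicz–Kulpa [1979] excluded them in Čech-complete spaces of π-weight at most $\mathfrak c$. Frankiewicz–Kunen [1987.a] showed that their existence in complete metric spaces is equiconsistent with a measurable cardinal, and Section 5 builds on their construction. Proposition 4.6 raises the bound $\mathfrak c$ to $\mathfrak c^+$, which is the best bound of this form provable in ZFC by Corollary 5.2. We are not aware of an earlier source for this improvement. We claim no novelty for the exclusion of such partitions under the countable chain condition; see Fremlin [1987.b].

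Finally, Pavlov asks in [2020.a, §4] whether compactness is invariant under isomorphisms of locally determined spaces. It is.

**Theorem 1.4.** A locally determined enhanced measurable space is compact if and only if it is strategically compact. Consequently, if it is isomorphic in $\mathsf{EMS}$ to a compact space, then it is compact.

*Proof.* See Corollary 2.15. ∎

### 1.5. Structure of the paper

Section 2 introduces liftability and strategic compactness and compares them with Pavlov's conditions. Section 3 realizes homomorphisms by maps of sets and deduces the duality. Section 4 gives conditions under which all morphisms are normal. Section 5 constructs morphisms that are not.

### 1.6. Prerequisites

We use Gelfand duality, Stone duality, the Baire category theorem, and basic facts about closed unbounded sets. We also use three standard theorems.

- For a complete measure space of finite nonzero measure, the quotient map $M\to M/N$ has a section that is a Boolean homomorphism (Maharam [1958]; Fremlin [2002, 341K]).
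- Let $\kappa$ be measurable, and color its finite subsets with fewer than $\kappa$ colors. Then there is $H\subset\kappa$ of cardinality $\kappa$ such that the color of a finite $F\subset H$ depends only on $|F|$ (Rowbottom; Jech [2003.b, Theorem 10.22]).
- A stationary subset of a regular uncountable cardinal contains two disjoint stationary sets (Solovay; Jech [2003.b, Theorem 8.10]).

Other cited results are stated where they are used.

### 1.7. Conventions

We work in ZFC. Algebras and their homomorphisms are unital. As in [2020.a], $f^*$ denotes preimage and $\oplus$ denotes symmetric difference. A subset $D$ of a Boolean algebra is *dense* if its elements are nonzero and every nonzero element lies above one of them. A *partition of unity* is a disjoint family with supremum $1$. The abbreviation FIP stands for the finite intersection property.

### 1.8. Future directions

We do not know whether the countable chain condition in Theorem 1.2 can be weakened in ZFC. We also do not know an exact combinatorial criterion for the existence of *some* full subcategory of $\mathsf{EMS}$ that contains $\mathsf{CSLEMS}$ and is dual to $\mathsf{CAW}$. Theorem 1.3 gives such a criterion for the spectrum functor, and gives the consistency strength in general. The topos-theoretic problem posed in [2020.a] is not addressed here.

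## 2. Point-set measurable spaces

This section defines the two conditions on objects in Theorem 1.1. One will allow us to construct maps out of a space, and the other maps into it.

### 2.1. Enhanced measurable spaces

**Definition 2.2** (Pavlov [2020.a, §4]). An *enhanced measurable space* $X=(X,M,N)$ is a set with a σ-algebra $M$ of *measurable* sets and a σ-ideal $N\subset M$ of *negligible* sets, where $N$ is closed under arbitrary subsets. Write $\mathrm{Alg}(X)=M/N$, and write $[m]$ for the class of $m\in M$.

A *premap* $f\colon X\to Y$ is a map of sets, defined on a conegligible subset of $X$, such that $f^*$ preserves measurable sets and negligible sets. It induces a homomorphism $\mathrm{Alg}(f)\colon\mathrm{Alg}(Y)\to\mathrm{Alg}(X)$. Morphisms of $\mathsf{EMS}$ are premaps modulo weak equality almost everywhere, which identifies $f$ and $g$ exactly when $\mathrm{Alg}(f)=\mathrm{Alg}(g)$.

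Countable suprema in $\mathrm{Alg}(X)$ exist and are represented by unions. Measurable subsets of $X$ always carry the induced structure. The space $X$ is

- *compact* (after Marczewski [1953]) if there is $K\subset M$ such that every nonempty subfamily of $K$ with the FIP has a common point, and every $m\in M\setminus N$ contains a member of $K\setminus N$;
- *σ-finite* if $N$ is the null ideal of a finite positive measure on $M$;
- *strictly localizable* if it is a disjoint union of σ-finite spaces, with measurability and negligibility tested on each piece;
- *locally determined* if a set is measurable (respectively negligible) whenever its intersections with all σ-finite measurable sets are.

**Definition 2.3.** A Boolean homomorphism is *normal* if it preserves all suprema that exist. A morphism $f$ of $\mathsf{EMS}$ is *normal* if $\mathrm{Alg}(f)$ is.

Bouafia–De Pauw [2021] call such morphisms supremum preserving. Isomorphisms are normal.

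A homomorphism $\varphi$ is normal as soon as it preserves partitions of unity. Indeed, let $a=\sup S$. Choose a maximal disjoint family $P$ of nonzero elements, each below $\neg a$ or below a member of $S$. Then $\sup P=1$. If $c$ bounds $\varphi(S)$, then $c\vee\neg\varphi(a)$ bounds $\varphi(P)$, so $\varphi(a)\le c$.

**Example 2.4.** We use three kinds of spaces.

- For a set $I$, put $\mathrm{Disc}(I)=(I,2^I,\{\emptyset\})$. It belongs to $\mathsf{CSLEMS}$.
- For a Baire space $T$, let $\mathrm{TM}(T)$ be $T$ with the sets having the Baire property and the meager sets. Its algebra is the complete Boolean algebra $\mathrm{RO}(T)$ of regular open sets.
- For a Boolean σ-algebra $A$, let $\mathrm{Spec}(A)$ be its Stone space $Z$. The negligible sets are the meager sets. The measurable sets are the sets $\hat a\oplus n$, where $\hat a$ is the clopen set corresponding to $a\in A$ and $n$ is meager.

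In the last example, if $a=\sup S$, then $\hat a\setminus\bigcup_{s\in S}\hat s$ is closed with empty interior. So the measurable sets form a σ-algebra, and Baire's theorem gives $\mathrm{Alg}(\mathrm{Spec}(A))\cong A$. For complete $A$ we have $\mathrm{Spec}(A)=\mathrm{TM}(Z)$, which is the construction used by Pavlov.

### 2.5. Liftable enhanced measurable spaces

**Definition 2.6.** A *normal lifting* of $X$ is a map $\theta\colon\mathrm{Alg}(X)\to M$ such that

- $[\theta(a)]=a$ for all $a$, and $\theta(0)=\emptyset$;
- $\theta$ preserves binary meets and joins;
- $\theta(a)\setminus\bigcup_{s\in S}\theta(s)$ is negligible whenever $a=\sup S$.

The space $X$ is *liftable* if it has a normal lifting.

The last condition implies that $\bigcup_{s\in S}\theta(s)$ is measurable, with class $a$.

**Proposition 2.7.** The spaces $\mathrm{Spec}(A)$ and $\mathrm{TM}(T)$ of Example 2.4 are liftable. So are all strictly localizable spaces.

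*Proof.* For $\mathrm{Spec}(A)$, take $\theta(a)=\hat a$.

For $\mathrm{TM}(T)$, extend the classes of the open neighborhoods of each $t\in T$ to an ultrafilter $p_t$ on $\mathrm{Alg}(\mathrm{TM}(T))$. Put $\theta(a)=\{t\mid a\in p_t\}$. This is a Boolean homomorphism into $2^T$. For open $O$ we have $O\subset\theta[O]$. The same inclusion for $T\setminus\overline O$ gives $\theta[O]\subset\overline O$. Hence $\theta[O]$ is measurable with class $[O]$.

Now let $O=\bigcup_iO_i$ with all $O_i$ open. If $O'$ is open and $[O']$ bounds all $[O_i]$, then each $O_i\setminus\overline{O'}$ is open and meager, hence empty. Thus $[O]=\sup_i[O_i]$. The set $\theta[O]\setminus\bigcup_i\theta[O_i]$ lies in the nowhere dense set $\overline O\setminus O$.

A nonnegligible σ-finite space has a lifting by §1.6. This lifting is normal, because every supremum in its algebra is already the supremum of a countable subfamily. On a negligible space take $\theta=\emptyset$. On a disjoint union take the union of the liftings of the pieces. ∎

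### 2.8. Strategically compact enhanced measurable spaces

The Banach–Mazur game on nonnegligible sets appears in Galvin–Jech–Magidor [1978.a] and Fremlin [2000]. We need a strategy that wins many plays at the same point.

**Definition 2.9.** In the *Banach–Mazur game* on $X$, the players Empty and Nonempty alternately choose nonnegligible measurable sets
$$m_0\supset k_0\supset m_1\supset k_1\supset\cdots.$$
Let $\sigma$ be a strategy for Nonempty, who chooses the sets $k_n$. A *σ-play* is an infinite play that follows $\sigma$. A *σ-position* $t$ is a finite initial segment of one that ends with a move of Nonempty. This last move is denoted by $k(t)$.

The strategy is *winning* if the sets of each σ-play have a common point. It is *compact* if, for every nonempty collection of σ-plays, the sets occurring in these plays have a common point whenever they have the FIP. The space $X$ is *strategically compact* if Nonempty has a compact strategy.

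A compact strategy is winning, and it restricts to a compact strategy on any measurable subset. The next lemma is the tree construction of Oxtoby [1957].

**Lemma 2.10.** Let $\sigma$ be a strategy for Nonempty and let $m\in M\setminus N$. There are sets $T_n$ of σ-positions with $n+1$ rounds, all starting with a subset of $m$, such that

- every member of $T_{n+1}$ extends a member of $T_n$;
- the family $([k(t)])_{t\in T_n}$ is disjoint and has supremum $[m]$.

*Proof.* Let $T_0$ be a maximal set of one-round σ-positions inside $m$ whose last moves have pairwise negligible intersections. If the supremum condition failed, some nonnegligible measurable $m'\subset m$ would meet every $k(t)$ in a negligible set. The position starting with $m'$ could then be added to $T_0$. To obtain $T_{n+1}$, apply the same argument to the one-round extensions of each $t\in T_n$, inside $k(t)$. ∎

Recall that a space is *Čech-complete* if it is a dense $G_\delta$ subset of a compact Hausdorff space. Complete metric spaces are Čech-complete.

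**Proposition 2.11.** Compact enhanced measurable spaces are strategically compact. So are $\mathrm{Spec}(A)$ for any Boolean σ-algebra $A$, and $\mathrm{TM}(T)$ for any Čech-complete space $T$.

*Proof.* In a compact space, let Nonempty always choose a member of $K\setminus N$.

In the other two cases, $X$ is a dense $G_\delta$ subset of a compact Hausdorff space $Z$. Measurable sets have the Baire property in $Z$, and the negligible sets are the meager subsets of $X$. The open sets $V\subset Z$ with $V\cap X$ measurable form a base. For each $m\in M\setminus N$, fix a nonempty open set $O(m)\subset Z$ and dense open sets $W_j(m)\subset Z$ such that
$$O(m)\cap\bigcap_{j\ge0}W_j(m)\subset m.$$

Put $V_{-1}=Z$. In round $n$, Nonempty selects a nonempty basic set $V_n$ with
$$\overline{V_n}\subset V_{n-1}\cap O(m_n)\cap\bigcap_{i,j\le n}W_j(m_i)$$
and plays $k_n=m_n\cap V_n$. The right side is a nonempty open set, because $m_n\subset V_{n-1}$ and $m_n$ is comeager in $O(m_n)$. The set $k_n$ is comeager in $V_n$, so it is nonnegligible.

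Suppose a collection of such plays has the FIP. Then the associated sets $\overline{V_n}$ have the FIP, hence a common point $z$. For each of these plays and each $i$, the point $z$ lies in $O(m_i)$ and in every $W_j(m_i)$. So $z\in m_i$ for all $i$, and therefore $z\in k_i$ for all $i$. ∎

The second half of the next proof adapts the back-and-forth argument that Pavlov [2020.a, §4] uses for compact strictly localizable spaces.

**Proposition 2.12.** Liftability and strategic compactness are invariant under isomorphisms in $\mathsf{EMS}$.

*Proof.* Let the premaps $f\colon X\to Y$ and $g\colon Y\to X$ represent inverse isomorphisms. If $\theta$ is a normal lifting of $Y$, then $f^*\circ\theta\circ\mathrm{Alg}(g)$ is a normal lifting of $X$.

Let $\sigma$ be a compact strategy on $Y$. While playing on $X$, Nonempty runs an auxiliary σ-play $(m'_n,k'_n)$ on $Y$. With $k'_{-1}=Y$, she sets
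$$m'_n=k'_{n-1}\cap g^*m_n,$$
obtains $k'_n$ from $\sigma$, and plays $k_n=m_n\cap f^*k'_n$. Since $\mathrm{Alg}(f)$ and $\mathrm{Alg}(g)$ are inverse to each other, induction gives $[m'_n]=[g^*m_n]\ne0$ and $[k_n]=[f^*k'_n]\ne0$. Thus all moves are legal.

Suppose a collection of these plays on $X$ has the FIP. Applying $f$ shows that the auxiliary plays have the FIP, so they have a common point $y$. Since $y\in g^*m_n$ for every move $m_n$ of every play, $g(y)$ is a common point of the original plays. ∎

### 2.13. Comparison with compactness

**Proposition 2.14.** Suppose every nonnegligible measurable subset of $X$ contains a nonnegligible σ-finite one. If $X$ is strategically compact, then it is compact.

*Proof.* Let $\sigma$ be a compact strategy. Consider sequences $(S_n)_{n\ge0}$, where $S_n$ is a finite set of σ-positions with $n+1$ rounds and each member of $S_{n+1}$ extends a member of $S_n$. Call the measurable set
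$$\bigcap_n\bigcup_{t\in S_n}k(t)$$
the *kernel* of the sequence. Let $K$ be the set of all kernels.

Let $K'\subset K$ be nonempty with the FIP, and extend it to an ultrafilter $p$ on the set $X$. For a kernel in $K'$, the positions $t\in\bigcup_nS_n$ with $k(t)\in p$ form a tree with finite nonempty levels. By König's lemma, this tree contains a σ-play, all of whose sets belong to $p$. The plays obtained in this way from all members of $K'$ have the FIP. Their common point lies in $\bigcap K'$.

Now let $m\in M\setminus N$. After shrinking $m$, we may assume that it carries a probability measure $\mu$ whose null sets are the negligible sets. The sets $T_n$ of Lemma 2.10 are then countable. Choose finite subsets $T'_n\subset T_n$ with
$$\mu\Bigl(m\setminus\bigcup_{t\in T'_n}k(t)\Bigr)<2^{-n-2}.$$
Let $S_n$ consist of the members of $T'_n$ whose initial segment with $j+1$ rounds lies in $T'_j$ for every $j\le n$. Outside a null set, each point lies in at most one set $k(t)$ with $t\in T_n$, for every $n$. Hence the kernel of $(S_n)$ agrees almost everywhere with $\bigcap_n\bigcup_{t\in T'_n}k(t)$. It is a subset of $m$ of measure at least $1/2$. ∎

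**Corollary 2.15.** A locally determined space is compact if and only if it is strategically compact. It is compact whenever it is isomorphic to a compact space.

*Proof.* In a locally determined space, a nonnegligible measurable set has nonnegligible intersection with some σ-finite set. Now apply Propositions 2.11, 2.12, and 2.14. ∎

Without measures the two notions differ. The projections of the Dixmier algebra form the Boolean algebra $\mathrm{RO}(\mathbf R)\cong\mathrm{RO}(2^\omega)$. The following argument is modeled on Debs's example [1985] of a space with a winning strategy but no stationary one.

**Proposition 2.16.** If $\mathrm{Alg}(X)\cong\mathrm{RO}(2^\omega)$, then $X$ is not compact.

*Proof.* Represent the basic clopen sets by measurable sets $m_s$, indexed by finite binary strings, so that $m_s$ is the disjoint union of $m_{s0}$ and $m_{s1}$. For $z\in2^\omega$, the set $F_z=\bigcap_nm_{z|n}$ is negligible.

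Suppose $K$ witnesses compactness. For each string $s$ and each countable $C\subset2^\omega$, choose
$$k(s,C)\in K\setminus N,\qquad k(s,C)\subset m_s\setminus\bigcup_{z\in C}F_z.$$
Choose also a proper extension $u(s,C)$ of $s$ such that $m_{u(s,C)}\setminus k(s,C)$ is negligible.

For each $s$ there is a string $s^+$ such that every countable set is contained in some $C$ with $u(s,C)=s^+$. Otherwise, choose a counterexample for each of the countably many strings. The union of these counterexamples is countable, and its own value of $u$ gives a contradiction.

Put $s_0=\emptyset$ and $s_{n+1}=s_n^+$, and let $z$ be the union of these strings. Choose $C_n\ni z$ with $u(s_n,C_n)=s_{n+1}$, and put $k_n=k(s_n,C_n)$. The set $k_0\cap\dots\cap k_n$ contains almost all of $m_{s_{n+1}}$, so the sets $k_n$ have the FIP. Their intersection is contained in $F_z$, while $k_0$ misses $F_z$. This contradicts the choice of $K$. ∎

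## 3. Equivalence between measurable spaces and Boolean locales

### 3.1. Realization of homomorphisms

For measure algebras, homomorphisms are realized by combining a lifting with a compact class; see Fremlin [2002, 343B] and the history in [2020.a, §5]. Realization theorems for category algebras were obtained by Maharam–Stone [1978.c] and Graf [1980]. The following proof uses the measure-theoretic scheme, with plays in place of compact sets.

**Proposition 3.2.** Let $X$ be liftable and let $Y$ be strategically compact. Every normal homomorphism $\varphi\colon\mathrm{Alg}(Y)\to\mathrm{Alg}(X)$ is induced by a unique morphism $X\to Y$.

*Proof.* Uniqueness holds by the definition of $\mathsf{EMS}$. Fix a normal lifting $\theta$ of $X$ and a compact strategy $\sigma$ on $Y$. For measurable $m\subset Y$, put $\Theta(m)=\theta(\varphi[m])$. The map $\Theta$ preserves binary unions and intersections, and it sends negligible sets to $\emptyset$.

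Say that a σ-play *contains* $x\in X$ if $x\in\Theta(k)$ for every set $k$ in the play. The plays containing $x$ have the FIP, because $x$ belongs to the value of $\Theta$ on any finite intersection of their sets. If at least one play contains $x$, let $f(x)$ be a common point of all such plays. Otherwise leave $f(x)$ undefined.

We claim that $\Theta(m)\setminus f^*m$ is negligible for every measurable $m\subset Y$. This is clear for negligible $m$. Otherwise, take $T_n$ from Lemma 2.10 and put
$$G_n=\bigcup_{t\in T_n}\Theta(k(t)).$$
Since $\varphi$ and $\theta$ are normal, $\Theta(m)\setminus G_n$ is negligible.

Let $x\in\bigcap_nG_n$. The union defining $G_n$ is disjoint, so there is a unique $t_n\in T_n$ with $x\in\Theta(k(t_n))$. By uniqueness, $t_{n+1}$ extends $t_n$. These positions form a σ-play that contains $x$ and starts inside $m$. Thus $f(x)$ is defined and belongs to $m$, which proves the claim.

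Apply the claim to $m$ and to $Y\setminus m$. Since $\Theta(m)\cup\Theta(Y\setminus m)=\theta(1)$ is conegligible, the set $f^*m\oplus\Theta(m)$ is negligible. Hence $f^*m$ is measurable with class $\varphi[m]$. In particular, the domain $f^*Y$ is conegligible and $f^*$ preserves negligible sets. So $f$ is a premap inducing $\varphi$. ∎

**Theorem 3.3.** The functor $\mathrm{Alg}$ is a contravariant equivalence from liftable strategically compact spaces and normal morphisms to Boolean σ-algebras and normal homomorphisms. Its inverse is $\mathrm{Spec}$. A space is liftable and strategically compact if and only if it is isomorphic in $\mathsf{EMS}$ to some $\mathrm{Spec}(A)$.

*Proof.* The functor $\mathrm{Alg}$ is fully faithful by Proposition 3.2. By Propositions 2.7 and 2.11, every $\mathrm{Spec}(A)$ belongs to its domain. Since $\mathrm{Alg}(\mathrm{Spec}(A))\cong A$, it is an equivalence. We define $\mathrm{Spec}(\varphi)$ as the unique morphism inducing $\varphi$, which makes $\mathrm{Spec}$ an inverse functor. In particular, every object $X$ of the domain is isomorphic to $\mathrm{Spec}(\mathrm{Alg}(X))$. The converse is Proposition 2.12. ∎

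Every algebra $M/N$ is σ-complete, so Theorem 3.3 covers all Boolean algebras that arise from enhanced measurable spaces.

### 3.4. Commutative AW\*-algebras

Let $\mathsf{CBAlg}$ be the category of complete Boolean algebras and normal homomorphisms. The *spectrum* of a commutative AW\*-algebra is the space $\mathrm{Spec}$ of its algebra of projections.

**Theorem 3.5.** The five categories in Theorem 1.1 are equivalent. The objects of $\mathsf{StoneanEMS}$ are exactly the spaces isomorphic in $\mathsf{EMS}$ to spectra of commutative AW\*-algebras. The equivalence $\mathsf{StoneanEMS}\to\mathsf{CAW}^{\rm op}$ sends $X$ to the algebra $L^\infty(X)$ of bounded measurable functions modulo equality almost everywhere.

*Proof.* Restricting Theorem 3.3 to complete algebras gives $\mathsf{StoneanEMS}\simeq\mathsf{CBAlg}^{\rm op}$. Stonean duality, in the form proved in [2020.a, §2], gives
$$\mathsf{Stonean}\simeq\mathsf{StoneanLoc}\simeq\mathsf{CBAlg}^{\rm op}=\mathsf{BLoc}.$$

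The objects of $\mathsf{CAW}$ are, up to isomorphism, the algebras $C(Z)$ with $Z$ Stonean. By Gelfand and Stone duality, \*-homomorphisms between them correspond bijectively to Boolean homomorphisms between their algebras of projections. The morphisms of $\mathsf{CAW}$ correspond to the normal ones by definition. So taking projections is an equivalence $\mathsf{CAW}\to\mathsf{CBAlg}$, and the description of objects follows from Theorem 3.3.

Finally, the projections of the C\*-algebra $L^\infty(X)$ form $\mathrm{Alg}(X)$ and span a dense subspace. Hence $L^\infty(X)$ is the algebra of continuous functions on the Stone space of $\mathrm{Alg}(X)$. Composition with a premap $f$ acts on projections as $\mathrm{Alg}(f)$. ∎

## 4. Automatic normality

This section shows that a morphism that is not normal produces a winning strategy in a game on a cardinal. It then bounds that cardinal in terms of the domain of the morphism.

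### 4.1. Kuratowski maps and the cut and choose game

**Definition 4.2.** A *Kuratowski map* is a premap $g\colon X\to\mathrm{Disc}(I)$ such that $X$ is nonnegligible and every fiber of $g$ is negligible.

For a regular uncountable cardinal $\kappa$, the *cut and choose game* $G(\kappa)$ starts with $C_0=\kappa$. In round $n$, Cut splits $C_n$ into two disjoint, possibly empty pieces, and Choose selects one of them as $C_{n+1}$. Choose wins if no $C_n$ is a singleton and $\bigcap_nC_n\ne\emptyset$.

This variant of Ulam's game is the game $\mathcal U(\kappa,{\le}\omega)$ of Holy–Schlicht–Turner–Welch [2022]. We need two results from that paper: Theorem 2.10, and Theorem 2.5 with the discussion following it. The second goes back to Silver and Solovay.

**Fact 4.3.** Suppose Choose has a winning strategy in $G(\kappa)$. Then

- (a) $\kappa>\mathfrak c$;
- (b) there is an inner model with a measurable cardinal.

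**Lemma 4.4.** Let $f\colon X\to Y$ be a morphism that is not normal, where $Y$ is liftable and $\mathrm{Alg}(Y)$ is complete. Then there is a nonnegligible measurable set $m\subset X$ all of whose nonnegligible measurable subsets carry Kuratowski maps.

*Proof.* There is a partition of unity $(a_i)_{i\in I}$ in $\mathrm{Alg}(Y)$ whose image is not a partition of unity. Choose a nonnegligible $m$ whose class is disjoint from every $\mathrm{Alg}(f)(a_i)$.

Let $\theta$ be a normal lifting of $Y$, and let $h$ send the points of $\theta(a_i)$ to $i$. For $J\subset I$, the set $h^*J$ is measurable with class $\sup_{i\in J}a_i$. So $h\colon Y\to\mathrm{Disc}(I)$ is a premap. The restriction of $h\circ f$ to $m$ has negligible fibers. ∎

**Lemma 4.5.** Let $\kappa$ be regular and uncountable, and let $g\colon X\to\mathrm{Disc}(\kappa)$ be a Kuratowski map. If Nonempty has a winning strategy $\sigma$ on $X$, then Choose has a winning strategy in $G(\kappa)$.

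*Proof.* Choose maintains an auxiliary σ-play with $k_{n-1}\subset g^*C_n$, starting from $k_{-1}=g^*\kappa$. After Cut splits $C_n$, she selects a piece $C_{n+1}$ for which $m_n=k_{n-1}\cap g^*C_{n+1}$ is nonnegligible. She then obtains $k_n$ from $\sigma$.

No $C_n$ is a singleton, since $g^*C_n$ is nonnegligible. If $x$ is a common point of the auxiliary play, then $g(x)\in\bigcap_nC_n$. ∎

Part (b) below uses Tarski's tree argument for saturated ideals, and follows the pattern of Fremlin's theorem on compact measures [2003.a, 451Q]. Part (c) uses stationary sets of ordinals of countable cofinality in the manner of Fleissner–Kunen [1978.b].

**Proposition 4.6.** Suppose a strategically compact space $X$ carries a Kuratowski map. Then there is a regular uncountable cardinal $\kappa$ such that the following hold.

- (a) Choose has a winning strategy in $G(\kappa)$.
- (b) If $\mu$ is an infinite cardinal and every disjoint family of nonzero elements of $\mathrm{Alg}(X)$ has cardinality at most $\mu$, then $\kappa\le2^\mu$.
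- (c) $\mathrm{Alg}(X)$ has no dense subset of cardinality at most $\mathfrak c^+$.

*Proof.* Let $\kappa$ be the least cardinal for which some measurable subset of $X$ carries a Kuratowski map $g$ to $\mathrm{Disc}(\kappa)$. Bounds on disjoint families and on dense subsets pass to measurable subsets. So we may replace $X$ by the domain of $g$. Fix a compact strategy $\sigma$, and put
$$\mathcal I=\{J\subset\kappa\mid g^*J\in N\}.$$
This is a proper σ-ideal containing the singletons.

The ideal $\mathcal I$ is closed under unions of fewer than $\kappa$ sets. Indeed, suppose $\lambda<\kappa$ and the sets $J_\xi\in\mathcal I$ $(\xi<\lambda)$ have union $J\notin\mathcal I$. Then $x\mapsto\min\{\xi\mid g(x)\in J_\xi\}$ is a Kuratowski map from $g^*J$ to $\mathrm{Disc}(\lambda)$, contrary to minimality. It follows that $\kappa$ is regular and uncountable, and that all bounded subsets of $\kappa$ belong to $\mathcal I$. Lemma 4.5 now gives (a).

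*Proof of (b).* Suppose $2^\mu<\kappa$. We first show that $\kappa$ is measurable.

Assume that every set outside $\mathcal I$ splits into two disjoint sets outside $\mathcal I$. Starting from $J_\emptyset=\kappa$, construct sets $J_s$ indexed by binary sequences of length less than $\mu^+$. Split $J_s$ into $J_{s0},J_{s1}\notin\mathcal I$ if $J_s\notin\mathcal I$, and stop at $s$ otherwise. Take intersections at limit stages.

A branch of length $\mu^+$ would give $\mu^+$ disjoint sets outside $\mathcal I$, namely the discarded halves. This is excluded by the hypothesis. So every element of $\kappa$ lies in some $J_s\in\mathcal I$. There are at most $2^\mu<\kappa$ such sets, whence $\kappa\in\mathcal I$, a contradiction.

Thus some $J\notin\mathcal I$ does not split. Then $\{J'\subset\kappa\mid J'\cap J\notin\mathcal I\}$ is a nonprincipal $\kappa$-complete ultrafilter, and $\kappa$ is measurable.

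For each $\xi<\kappa$, choose a σ-play $(m_{\xi,n},k_{\xi,n})_n$ with $m_{\xi,0}=g^*(\kappa\setminus\xi)$. Color a finite set $F\subset\kappa$ by
$$\Bigl\{n\Bigm|\bigcap_{\xi\in F}k_{\xi,n}\in N\Bigr\}.$$
There are at most $\mathfrak c<\kappa$ colors. Let $H$ be a homogeneous set of cardinality $\kappa$, as in §1.6.

Suppose $n$ belongs to the color of the $r$-element subsets of $H$, with $r$ minimal for this $n$. Then $r\ge2$. Split $H$ into $\kappa$ disjoint sets $F$ of size $r-1$. The corresponding sets $\bigcap_{\xi\in F}k_{\xi,n}$ are nonnegligible and have pairwise negligible intersections. This contradicts $\mu<\kappa$.

So all finite subsets of $H$ have the empty color, and the plays indexed by $H$ have the FIP. Their common point $x$ satisfies $g(x)\ge\xi$ for every $\xi\in H$. This is impossible, since $H$ is unbounded.

*Proof of (c).* Suppose $D$ is dense and $|D|\le\mathfrak c^+$. By (a) and Fact 4.3(a), we have $\kappa\ge\mathfrak c^+$. Enumerate $D$ as $(d_i)_{i<\kappa}$, allowing repetitions, and put $D_\alpha=\{d_i\mid i<\alpha\}$. Then
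$$|D_\alpha^\omega|<\kappa\qquad(\alpha<\kappa).$$
If $\kappa=\mathfrak c^+$, this follows from $\mathfrak c^{\aleph_0}=\mathfrak c$. If $\kappa>\mathfrak c^+$, it follows from $(\mathfrak c^+)^{\aleph_0}=\mathfrak c^+$.

The *type* of a σ-play is the sequence $\tau=([m_n])_n$. The plays of a given type have the FIP, because any finite intersection of their sets has class above some $\tau_n\ne0$. For every type $\tau$ that occurs, choose a point $x_\tau$ common to all plays of that type. By regularity of $\kappa$, for each $\alpha<\kappa$ there is an ordinal $\beta(\alpha)$ with $\alpha<\beta(\alpha)<\kappa$ and
$$g(x_\tau)<\beta(\alpha)\quad\text{for all types }\tau\in D_\alpha^\omega.$$

*Claim.* For each $J\subset\kappa$ outside $\mathcal I$, there is a closed unbounded set $E_J\subset\kappa$ such that $J$ meets the interval $[\alpha,\beta(\alpha))$ for every $\alpha\in E_J$ of cofinality $\omega$.

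To prove this, we construct σ-positions $q_s$ indexed by finite sequences $s$ in $\kappa$. Let $q_\emptyset$ be empty, with the convention $k(q_\emptyset)=g^*J$. Given $q_s$ and $\xi<\kappa$, the set $k(q_s)\cap g^*(\kappa\setminus\xi)$ is nonnegligible. Let Empty play a measurable subset of it whose class belongs to $D$, say $d_{i(s\xi)}$. Adding the answer of $\sigma$ gives $q_{s\xi}$.

Let $E_J$ consist of those $\alpha<\kappa$ such that $i(s)<\alpha$ for every nonempty finite sequence $s$ in $\alpha$. This set is closed and unbounded. Suppose $\alpha\in E_J$ is the limit of an increasing sequence $(\xi_n)_{n<\omega}$. The positions $q_{\xi_0\dots\xi_n}$ form a σ-play of some type $\tau\in D_\alpha^\omega$. The point $x_\tau$ belongs to all sets of this play. Hence $g(x_\tau)\in J$ and $g(x_\tau)\ge\xi_n$ for all $n$. Therefore $\alpha\le g(x_\tau)<\beta(\alpha)$, which proves the claim.

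Let $E$ be the closed unbounded set of all $\alpha<\kappa$ such that $\beta(\gamma)<\alpha$ for every $\gamma<\alpha$. The intervals $[\alpha,\beta(\alpha))$ with $\alpha\in E$ are pairwise disjoint. Choose disjoint stationary subsets $S_0$ and $S_1$ of $\{\alpha\in E\mid\operatorname{cf}\alpha=\omega\}$, and put
$$J=\bigcup_{\alpha\in S_0}[\alpha,\beta(\alpha)).$$
The set $J$ misses all intervals indexed by $S_1$, and $\kappa\setminus J$ misses all intervals indexed by $S_0$. By the claim, both sets belong to $\mathcal I$. This is a contradiction. ∎

### 4.7. Fullness

**Theorem 4.8.** Let $X$ be strategically compact, and let $Y$ be liftable with $\mathrm{Alg}(Y)$ complete. Every morphism $X\to Y$ is normal in each of the following cases:

- $\mathrm{Alg}(X)$ is tame;
- Choose has no winning strategy in any game $G(\kappa)$.

*Proof.* Suppose some morphism is not normal, and take $m$ from Lemma 4.4. Proposition 4.6(a) applied to $m$ excludes the second case.

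In the first case, shrink $m$ so that $\mathrm{Alg}(m)$ satisfies the countable chain condition or has a dense subset of cardinality at most $\mathfrak c^+$. The second alternative contradicts Proposition 4.6(c). Under the first alternative, parts (a) and (b) give a winning strategy for Choose on some $\kappa\le\mathfrak c$. This contradicts Fact 4.3(a). ∎

A complete Boolean algebra is *localizable* if $1$ is a supremum of elements below which there is a strictly positive, completely additive finite measure. These are precisely the algebras of projections of commutative von Neumann algebras [2020.a, §3].

**Corollary 4.9.** The category $\mathsf{CSLEMS}$ is a full subcategory of $\mathsf{StoneanEMS}$. Under Theorem 3.5 it is equivalent to the opposite of the category of commutative von Neumann algebras.

*Proof.* Objects of $\mathsf{CSLEMS}$ are liftable and strategically compact by Propositions 2.7 and 2.11. Their algebras are products of algebras of finite measure spaces, so they are localizable and tame. By Theorem 4.8, all morphisms between them are normal. Conversely, $\mathrm{Spec}(A)$ is compact and strictly localizable whenever $A$ is localizable [2020.a, §5]. ∎

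**Remark 4.10.** Completeness of $\mathrm{Alg}(Y)$ is needed in Theorem 4.8. Let $X$ be $[0,1]$ with Lebesgue measure. Let $Y$ be $[0,1]$ with the countable and cocountable sets, and with $N=\{\emptyset\}$. Both spaces are compact and liftable. The identity map $X\to Y$ is a morphism that does not preserve the supremum of the singletons.

## 5. Obstructions from measurable cardinals

We first prove the converse of the second case of Theorem 4.8. The construction is a strategic version of the one in Frankiewicz–Kunen [1987.a].

**Proposition 5.1.** Suppose Choose has a winning strategy in $G(\kappa)$. Let $T=(2^\kappa)^\omega$, where the power set $2^\kappa$ is discrete. Then $\mathrm{TM}(T)$ and $\mathrm{Disc}(\kappa)$ belong to $\mathsf{StoneanEMS}$, and there is a morphism $\mathrm{TM}(T)\to\mathrm{Disc}(\kappa)$ that is not normal.

*Proof.* Both $T$ and the discrete space $\kappa$ are completely metrizable, so Propositions 2.7 and 2.11 apply.

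For $t\in T$, let Cut split $C_n$ into $C_n\cap t_n$ and $C_n\setminus t_n$ in round $n$, and let Choose follow her strategy. This produces sets $C_n(t)$. Define
$$g(t)=\min\bigcap_nC_n(t).$$

For $J\subset\kappa$, the set $T_J=\{t\mid t_n=J\text{ for some }n\}$ is open and dense. If $t_n=J$, then $g(t)\in J$ if and only if $C_{n+1}(t)\subset J$. The latter condition depends only on $t_0,\dots,t_n$. Thus $g^*J\cap T_J$ is open, and $g^*J$ has the Baire property.

If $J$ is a singleton, then $g^*J\cap T_J$ is empty, because Choose never selects a singleton. So the fibers of $g$ are nowhere dense. Hence $g$ is a morphism that does not preserve the supremum of the singletons. ∎

**Corollary 5.2.** If a measurable cardinal is consistent, then so is the following statement. There is a morphism of $\mathsf{EMS}$ between two objects of $\mathsf{StoneanEMS}$ that is not normal, although both algebras have dense subsets of cardinality at most $\mathfrak c^{++}$.

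*Proof.* Start from a model of GCH with a measurable cardinal, and turn that cardinal into $\omega_2$ by the Lévy collapse with countable conditions. In the extension, $\mathfrak c=\aleph_1$ and $2^{\aleph_2}=\aleph_3$.

Galvin–Jech–Magidor [1978.a] proved that this extension has a proper σ-ideal $\mathcal I$ on $\omega_2$, containing the singletons, such that Nonempty has a winning strategy on $(\omega_2,2^{\omega_2},\mathcal I)$. The identity of $\omega_2$ is a Kuratowski map on this space. By Lemma 4.5, Choose has a winning strategy in $G(\omega_2)$.

Now apply Proposition 5.1. The space $T$ has weight $2^{\aleph_2}=\mathfrak c^{++}$, and the singletons are dense in $\mathrm{Alg}(\mathrm{Disc}(\omega_2))$. ∎

One might hope to avoid the obstruction by choosing different spaces. In the presence of a measurable cardinal, this is impossible.

**Theorem 5.3.** Suppose a measurable cardinal exists. Let $\mathsf C$ be a full subcategory of $\mathsf{EMS}$ that contains $\mathrm{Disc}(I)$ for every set $I$. Then $\mathsf C$ is not equivalent to $\mathsf{CAW}^{\rm op}$.

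*Proof.* Otherwise there is an equivalence $\Phi\colon\mathsf C\to\mathsf{CBAlg}^{\rm op}$. We first identify $\Phi(X)$ with $\mathrm{Alg}(X)$.

The one-point space is terminal in $\mathsf{EMS}$, and $\mathrm{Disc}(I)$ is the coproduct of $I$ copies of it. The same therefore holds in $\mathsf C$. Consequently $\Phi(\mathrm{Disc}(I))\cong2^I$, naturally in $I$. For $X\in\mathsf C$ we obtain bijections
$$\mathsf{EMS}(X,\mathrm{Disc}(I))\to\mathsf{CBAlg}(2^I,\Phi(X)),\qquad f\mapsto\hat f,$$
also natural in $I$.

For $I=\{0,1\}$, this is a bijection $\rho\colon\mathrm{Alg}(X)\to\Phi(X)$. Naturality with respect to characteristic functions gives
$$\rho[f^*J]=\hat f(J)\qquad(J\subset I).$$
Any two elements of $\mathrm{Alg}(X)$ have the form $[f^*J]$ and $[f^*J']$ for a single map $f$ to a four-point set. So $\rho$ is a Boolean isomorphism. It follows that

$(*)$ for $X\in\mathsf C$, the homomorphisms $2^I\to\mathrm{Alg}(X)$ induced by morphisms $X\to\mathrm{Disc}(I)$ are exactly the normal ones.

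Let $U$ be a nonprincipal countably complete ultrafilter on a cardinal $\kappa$, and give $U$ the discrete topology. Since $\Phi$ is essentially surjective, there is $X\in\mathsf C$ with $\mathrm{Alg}(X)\cong\mathrm{RO}(U^\omega)$. For $n<\omega$ and $J\in U$, let $b_{n,J}$ be the element corresponding to the clopen set $\{t\mid t_n=J\}$.

For fixed $n$, these elements form a partition of unity indexed by $U$, and hence define a normal homomorphism $2^U\to\mathrm{Alg}(X)$. By $(*)$ there are premaps
$$\pi_n\colon X\to\mathrm{Disc}(U),\qquad[\pi_n^*\{J\}]=b_{n,J}.$$
On the conegligible intersection of their domains, define
$$g(x)=\min\bigcap_n\pi_n(x).$$
The intersection is nonempty because $U$ is countably complete.

For fixed $J\in U$ we have $\sup_nb_{n,J}=1$, so $\bigcup_n\pi_n^*\{J\}$ is conegligible. At every point $x$ of this union where $g$ is defined, $g(x)\in J$. Thus $g^*J$ is conegligible for $J\in U$, and negligible for $J\notin U$.

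Therefore $g\colon X\to\mathrm{Disc}(\kappa)$ is a premap with negligible fibers. Since $\mathrm{Alg}(X)\ne0$, it is not normal. This contradicts $(*)$. ∎
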